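\documentclass[prl,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Onset of bouncing in the collision of two spin polarized Fermi clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the bounce of two spin polarized Fermi clouds in a harmonic trap from the nonlinear Boltzmann equation, including Pauli blocking and the energy dependence of the cross section. No moment closure or ansatz for the distribution is used. For small initial separation $d_0$ and short spin relaxation time $\tau_{\rm dip}$ we obtain an asymptotically exact expression for the distance between the clouds, and from it the boundary of the bounce regime. For a nondegenerate cigar shaped cloud of length $\sigma_z$ the boundary is $(d_0/\sigma_z)^2\simeq1.65\,c\,\omega_z\tau_{\rm dip}\ln^{3/2}(1/\omega_z\tau_{\rm dip})$, where $1\le c\le32/9\pi$ for every scattering length. We then show that in a degenerate gas the spin dipole couples to convective flows as well as to the breathing mode. At fixed aspect ratio these flows remove the bounce at low temperature. In a trap long enough for viscosity to suppress them, the clouds bounce at every temperature.
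\end{abstract}

\maketitle

Cold Fermi gases allow spin transport to be followed in real time and far from equilibrium. Since only atoms of opposite spin scatter, their kinetic theory contains a single cross section and no adjustable parameter. A demanding test is the experiment of Sommer et al.~\cite{Sommer}, in which two oppositely polarized clouds were released towards each other and bounced several times before merging. The slow final stage is a problem of linear response and has been studied in detail \cite{BruunPethick,Heiselberg,Drag,Schaefer}. Much less is known analytically about the bounce.

Goulko, Chevy and Lobo \cite{GCL} simulated the Boltzmann equation and found three regimes: transmission, a monotonic approach (the intermediate regime), and bounces. They located the boundary of the bounce regime numerically and saw that it depends on the initial separation, but gave no formula for it. Using fits and a scaling ansatz, they also interpreted the bounce as a nonlinear coupling between the spin dipole and the axial breathing mode. Taylor et al.~\cite{Taylor} obtained bounces from hydrodynamic equations with a Thomas-Fermi ansatz, a phenomenological friction and a repulsive equation of state. To our knowledge, neither the existence of the bounce nor its threshold has been derived from the kinetic equation.

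Here we derive both, for the equation and the initial state of Ref.~\cite{GCL}, in the limit of small separation and frequent collisions. We also determine exactly which modes take part. The derivation rests on an identity that equates the distance lost by the clouds to an entropy, and thereby controls all nonlinear terms. The use of relative entropy to pass to a fluid limit is taken from work on one-component gases near a uniform equilibrium \cite{BGL,JLM,Sampaio}. The idea that diffusion must be cut off at the collisionless edge of the cloud is due to Bruun and Pethick \cite{BruunPethick}, and the resulting logarithm appears in the spin conductance of Ref.~\cite{Drag}. We will not need to impose such a cutoff on the dynamics.

We set $\hbar=k_B=1$. There are $N/2$ atoms of mass $m$ in each spin state $s=\pm1$ ($\uparrow,\downarrow$), with cross section $4\pi a^2/(1+a^2p_{\rm rel}^2/4)$, in a trap of aspect ratio $\Lambda=\omega_\perp/\omega_z\ge1$. Initially both species have temperature $T$ and are displaced by $\pm d_0/2$. We measure energies in units of $T$, times in $1/\omega_z$, momenta in $\sqrt{mT}$ and lengths in $\sigma_z=\sqrt{T/m\omega_z^2}$. With $\rho$ the distance from the axis, let
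\[
V=\tfrac12(\Lambda^2\rho^2+z^2),\qquad E=\tfrac12p^2+V,\qquad M=(e^{E-\mu}+1)^{-1},\qquad w=M(1-M).
\]
The initial distributions are $M_s=M(\mathbf r-s\delta\mathbf e_z,\mathbf p)$ with $\delta=d_0/2\sigma_z$, and we write $w_s=M_s(1-M_s)$. The Boltzmann equation reads
\begin{equation}
(\partial_t+\mathcal T)f_s=Q_s/\varepsilon,\qquad \mathcal T=\mathbf p\cdot\nabla_r-\nabla V\cdot\nabla_p,\qquad \varepsilon=\pi^2\omega_z/T,
\label{boltz}
\end{equation}
where the collision terms are defined by their action on test functions,
\begin{equation}
\sum_s\int\psi_sQ_s\,d^3p=-\int B\,[\psi_\uparrow(\mathbf p)+\psi_\downarrow(\mathbf p_1)]\,(F-F')\,d\Xi,\qquad B=\frac{2g}{g^2+4y}.
\end{equation}
Here $g=|\mathbf p-\mathbf p_1|$, $y=1/ma^2T$ (zero at unitarity), $d\Xi=d^3p\,d^3p_1\,d\Omega/4\pi$ and
\[
F=f_\uparrow(\mathbf p)f_\downarrow(\mathbf p_1)[1-f_\uparrow(\mathbf p')][1-f_\downarrow(\mathbf p_1')].
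\]
In $F'$ the incoming and outgoing momenta are exchanged. We consider any solution with $0\le f_s\le1$ that conserves the total energy and obeys the local balance laws for atom number, momentum and entropy. Its existence is assumed, but no bound on its derivatives or higher moments is used. The observables are $d(t)=\langle z_\uparrow-z_\downarrow\rangle$ and $b(t)=\langle z_\uparrow^2+z_\downarrow^2\rangle$.

Two equilibrium objects enter the result. The first is a diffusion rate. Let $n=\int M\,d^3p$, $n'=\partial n/\partial\mu=\int w\,d^3p$ and $P=\int p_z^2M\,d^3p$. Spatial integrals are taken with the measure $dr=\Lambda^2d^3r$, so that $\mathcal N=\int n\,dr=(4\pi^3/3)(\tilde T_F/T)^3$, where $\tilde T_F=(3N\omega_\perp^2\omega_z)^{1/3}$. Let $G(\mathbf p)$ be the normalized Maxwellian and $(\chi,\psi)=\int G\chi\psi\,d^3p$. The classical spin collision operator \cite{Drag} is
\[
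L\psi=\int B\,G_1\,(\psi-\psi_1)\,d^3p_1 ,
\]
where the index 1 denotes evaluation at $\mathbf p_1$. We set $D_0=(p_z,L^{-1}p_z)$ and $c=D_0\,(p_z,Lp_z)$, and define
\begin{equation}
\Gamma=\frac{4\pi\varepsilon D_0}{3\mathcal N}\Big(2\ln\frac1\varepsilon\Big)^{3/2}=\frac c3\sqrt{\frac2\pi}\;\omega_z\tau_{\rm dip}\,\ln^{3/2}\frac1\varepsilon .
\label{Gamma}
\end{equation}
Here $\omega_z\tau_{\rm dip}=8\pi^{3/2}\varepsilon/[\mathcal N(p_z,Lp_z)]$ is the high temperature relaxation time given by Eq.~(3) of Ref.~\cite{GCL}. We use this expression as a definition at all temperatures.

The second object is the operator of linear hydrodynamics \cite{GWS,BruunClark},
\begin{equation}
\mathcal A\bm\xi=\nabla(\bm\xi\cdot\nabla V)+\tfrac23(\nabla\cdot\bm\xi)\nabla V-\frac{5P}{3n}\nabla(\nabla\cdot\bm\xi).
\label{A}
\end{equation}
It is self-adjoint and non-negative for the product $\langle\bm\xi,\bm\xi'\rangle=\mathcal N^{-1}\int n\,\bm\xi\cdot\bm\xi'\,dr$, and its spectrum gives the squared mode frequencies. With $\mathbf q=-(\partial_z\ln n)\,\mathbf e_z=(zn'/n)\,\mathbf e_z$ we define
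\begin{equation}
W(t)=\Big\langle\mathbf q,\frac{1-\cos(\sqrt{\mathcal A}\,t)}{\mathcal A}\,\mathbf q\Big\rangle,\qquad
W_b(t)=\frac1{\langle z^2\rangle}\Big\langle z\mathbf e_z,\frac{1-\cos(\sqrt{\mathcal A}\,t)}{\mathcal A}\,\mathbf q\Big\rangle ,
\label{W}
\end{equation}
where $\langle z^2\rangle$ is the equilibrium average.

We can now state the main result. Fix $T/\tilde T_F>0$, $y\ge0$ and a time $t_*$. Let $\delta\to0$ and $\varepsilon\to0$, with no relation between the two. (At fixed $T/\tilde T_F$ and $\Lambda$, small $\varepsilon$ means large $N$.) The following statements hold uniformly for $0\le t\le t_*$.

{\it Fixed aspect ratio:}
\begin{equation}
\frac{d(t)}{d(0)}=1-\Gamma t-\delta^2W(t)+o(\Gamma+\delta^2),\qquad
\frac{b(t)}{b(0)}=1-2\delta^2W_b(t)+o(\Gamma+\delta^2).
\label{main}
\end{equation}

{\it Very elongated trap:} if instead $\Lambda^2\varepsilon\to\infty$ and $\Gamma=O(\delta^2)$, then
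\begin{equation}
\frac{d(t)}{d(0)}=1-\delta^2\bar W(t)+O(\delta\sqrt\Gamma)+o(\delta^2).
\label{main1d}
\end{equation}
A bar on $n$ or $P$ denotes integration over the cross section. The function $\bar W$ is defined like $W$, with $n$ replaced by $\bar n$ and $\mathcal A$ by
\[
\bar{\mathcal A}\xi=\xi-\frac7{5\bar n}\,\partial_z(\bar P\,\partial_z\xi).
\]

We first prove these statements and then draw their consequences. The symbol $\lesssim$ hides constants that depend only on $\mu$, $y$, $t_*$ and on fixed test functions. They do not depend on $\Lambda$ unless we say so.

{\it Entropy.} We compare the gas with its own initial state. Let $\tilde f_s=f_s-M_s$ and $S(f)=-f\ln f-(1-f)\ln(1-f)$. The relative entropy densities are
\[
\mathfrak h_s=S(M_s)-S(f_s)+S'(M_s)\tilde f_s\ge0,\qquad h=\sum_s\int\mathfrak h_s\,d^3p,\qquad H=\int h\,dr .
\]
Entropy is produced at the local rate $\mathcal D/\varepsilon$, where
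\begin{equation}
\mathcal D=\frac12\int B\,(F-F')\ln\frac F{F'}\,d\Xi\ \ge\ \int B\,\frac{(F-F')^2}{F+F'}\,d\Xi .
\label{D}
\end{equation}
Since $S'(M_s)=E-\mu-s\delta z+\delta^2/2$, conservation of energy and of the atom numbers gives the exact identity
\begin{equation}
\delta\mathcal N\,[d(0)-d(t)]=H(t)+\frac1\varepsilon\int_0^t\!dt\int\mathcal D\,dr .
\label{identity}
\end{equation}
It holds for all $\delta$ and $\varepsilon$, and shows in particular that $d(t)\le d(0)$. We denote by $X$ the maximum of either side on $[0,t_*]$. It is finite because the energy is.

We will use the elementary inequalities $\mathfrak h_s\ge2\tilde f_s^2$ and $\mathfrak h_s\ge f_s\ln(f_s/M_s)-\tilde f_s$. The second one implies
\begin{equation}
\mathfrak h_s\gtrsim\tilde f_s^2/M_s\quad(f_s\le2M_s),\qquad \mathfrak h_s\gtrsim f_s\quad(f_s>2M_s).
\label{split}
\end{equation}
It also implies Young's inequality $x|\tilde f_s|\le\mathfrak h_s+M_s(e^x-1-x)$ for $x\ge0$. Let $\zeta=\sum_s\int M_s\,d^3p$ be the initial density and $K=\ln(1/\delta)$. Choosing for $4x$ in turn $(1+p^2)\min(1,\sqrt{h/\zeta})$, $1+p^2$ and $1+E$, we obtain
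\begin{align}
\int(1+p^2)|\tilde f_s|\,d^3p&\lesssim\sqrt{\zeta h}+h,\label{mom}\\
\int_{p^2>K^2/2}(1+p^2)(f_s+M_s)\,d^3p&\lesssim h+\delta^4\zeta,\label{tail}\\
\int_{E>K^2}(1+E)(f_s+M_s)\,d^3p\,dr&\lesssim H+\delta^4.\label{tailE}
\end{align}

The Pauli principle also bounds the collision rate. If $0\le f\le1$ and $\int f\,d^3p=n_f$, then $\int f_1g^{-1}d^3p_1\lesssim n_f^{2/3}$ and $n_f^{5/3}\lesssim\int p^2f\,d^3p$, the extreme case being a filled sphere. As $B\le2/g$,
\begin{equation}
\int B\,(F+F')\,d\Xi\lesssim h+\zeta .
\label{rate}
\end{equation}

{\it Collision integrals.} We define the core of the cloud as
\[
U=\{V\le\ell\},\qquad \ell=\min[\ln(1/\varepsilon),3K].
\]
This is only a device for organizing the estimates. In $U$ we have $\delta|z|\to0$ uniformly, $M_s$ and $w_s$ are comparable to $\zeta G$, and $\zeta\gtrsim\varepsilon$. We call a point of $U$ regular at time $t$ if $h\le\zeta$. All remainders will be expressed through
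\[
R=h+\mathcal D/\varepsilon+\delta^4\zeta,\qquad \int_0^{t_*}\!dt\int R\,dr\lesssim X+\delta^4 .
\]
Let $\phi_s=\tilde f_s/w_s$ and $\Delta\phi=\phi_\uparrow(\mathbf p)+\phi_\downarrow(\mathbf p_1)-\phi_\uparrow(\mathbf p')-\phi_\downarrow(\mathbf p_1')$. Let $F_M=F_M'$ be the value of $F$ for $f_s=M_s$, and let $\mathcal C$ be the set of collisions with $p^2+p_1^2\le K^2$.

Consider a function $\Theta$ of the collision variables with $|\Theta|\lesssim1+g$ and $\Theta^2/B\lesssim(1+g)^3$, and put $\|\Theta\|^2=\int GG_1\Theta^2B^{-1}d\Xi$. We claim that at regular points
\begin{align}
\int\Theta\,(F-F')\,d\Xi&=\int_{\mathcal C}\Theta F_M\Delta\phi\,d\Xi+O(K^4\zeta R),\label{lin}\\
\Big|\int\Theta\,(F-F')\,d\Xi\Big|&\le C\zeta\|\Theta\|\sqrt{\mathcal D}+O(K^4\zeta R),\label{cs}
\end{align}
with $C$ independent of $\Theta$.

Outside $\mathcal C$ one of the incoming momenta has $p^2>K^2/2$. Since $F\le f_\uparrow f_{\downarrow1}$, this region contributes $O(\zeta R)$ by Eqs.~(\ref{mom}) and (\ref{tail}). The same holds for $F'$, because $g$, $\mathcal C$ and $d\Xi$ are invariant under the collision.

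Inside $\mathcal C$ we expand $F-F'$ in $\tilde f$. The linear term is $F_M\Delta\phi$. The nonlinear terms of $F$ are of two types. Those containing both incoming factors are bounded by $|\tilde f_\uparrow\tilde f_{\downarrow1}|$, whose integral is $O(\zeta h)$ by Eq.~(\ref{mom}). The others contain a factor $M_s\lesssim\zeta$ and at least two factors $\tilde f$. Their integral is $O(K^3\zeta h)$, because $\int_{\mathcal C}\tilde f^2d\Xi\lesssim K^3h$ at any of the four momenta. Treating $F'$ in the same way and using $|\Theta|\lesssim K$ gives Eq.~(\ref{lin}).

For Eq.~(\ref{cs}), the Cauchy-Schwarz inequality and Eq.~(\ref{D}) bound the square of the integral over $\mathcal C$ by $\mathcal D\int_{\mathcal C}\Theta^2B^{-1}(F+F')d\Xi$. By Eq.~(\ref{split}), $f_s\lesssim M_s+\mathfrak h_s$, so the last integral is at most $C^2\zeta^2\|\Theta\|^2+O(K^3\zeta h)$. Finally $\sqrt{\zeta h\mathcal D}\lesssim\zeta R$ because $\zeta\gtrsim\varepsilon$. This proves the claim.

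These two estimates control the spin current. For a function $\chi(\mathbf p)$ let
\[
j[\chi]=\int\chi\,w\,(\phi_\uparrow-\phi_\downarrow)\,d^3p .
\]
Take $\Theta(\mathbf p,\mathbf p_1)$ antisymmetric and independent of the scattering angle, and apply Eq.~(\ref{lin}) to $\varrho\Theta$, where $\varrho=ww_1/F_M$ is bounded in $U$. The two outgoing terms of $\Delta\phi$ cancel under $\mathbf p\leftrightarrow\mathbf p_1$. Removing the restriction to $\mathcal C$ from the other two costs $O(\zeta R)$, as above. Hence
\begin{equation}
\int\varrho\,\Theta\,(F-F')\,d\Xi=j[\chi_\Theta]+O(K^4\zeta R),\qquad \chi_\Theta=\int\Theta\,w_1\,d^3p_1 .
\label{rep}
\end{equation}
For odd Lipschitz $\chi$ the choice $\Theta=\chi-\chi_1$ gives $\chi_\Theta=n'\chi$. Define the norms $|\chi|_\pm^2=\int G\,(1+p)^{\pm1}\chi^2d^3p$. Since $\int G_1B^{-1}d^3p_1\lesssim1+p$, we have $\|\chi-\chi_1\|\lesssim|\chi|_+$, and Eq.~(\ref{cs}) yields
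\begin{equation}
|j[\chi]|\le C\,|\chi|_+\sqrt{\mathcal D}+O(K^4R).
\label{jbound}
\end{equation}
This holds throughout $U$, since at irregular points $|j[\chi]|\lesssim h$ by Eq.~(\ref{mom}).

{\it Size of the entropy.} The distance between the clouds obeys $\mathcal N\dot d=\int J\,dr$, with $J=\sum_ss\int p_z\tilde f_s\,d^3p$. In $U$,
\[
w/w_s=1-s\delta z(1-2M)+O\big(\delta^2(1+z^2)\big).
\]
The current therefore splits into a diffusive and an advective part,
\begin{equation}
J=j[p_z]+J_a+O\big(\delta^2(1+z^2)(\sqrt{\zeta h}+h)\big),\qquad J_a=\delta z\int p_z(1-2M)(\tilde f_\uparrow+\tilde f_\downarrow)\,d^3p .
\label{J}
\end{equation}
We have $|U|=(4\pi/3)(2\ell)^{3/2}$, so that $\varepsilon|U|\lesssim\Gamma$. The mass outside the core is $\int_{U^c}\zeta\,dr\lesssim\sqrt\ell\,e^{-\ell}=o(\Gamma+\delta^2)$. Integrating over space and time, and using Eqs.~(\ref{mom}) and (\ref{jbound}) with the Cauchy-Schwarz inequality, we find
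\begin{equation}
\begin{aligned}
\iint_U|j[p_z]|&\lesssim\sqrt{\Gamma X}+K^4(X+\delta^4),&\qquad \iint_U|J_a|&\lesssim\delta\sqrt X+\delta KX,\\
\iint_{U^c}|J|&\lesssim o(1)\sqrt{(\Gamma+\delta^2)X}+X .
\end{aligned}
\label{three}
\end{equation}
The remainder in Eq.~(\ref{J}) contributes $O(\delta^2\sqrt X+\delta^2KX)$.

On the other hand, Eq.~(\ref{identity}) gives $X\le\delta\iint|J|$. Hence $X\lesssim\delta\sqrt{(\Gamma+\delta^2)X}+\delta K^4(X+\delta^4)$, and since $\delta K^4\to0$,
\begin{equation}
X\lesssim\delta^2(\Gamma+\delta^2).
\label{X}
\end{equation}
This is much smaller than the relative entropy $O(\delta^2)$ with respect to the unpolarized equilibrium, which is why the nonlinear term can be resolved. Inserting it back, we get
\begin{equation}
\frac{d(t)}{d(0)}=1+\frac1{2\delta\mathcal N}\int_0^t\!dt\int_U\big(j[p_z]+J_a\big)\,dr+o(\Gamma+\delta^2).
\label{reduced}
\end{equation}
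By Eqs.~(\ref{three}) and (\ref{X}), the diffusive term is $o(\delta^2)$ if $\Gamma/\delta^2\to0$, and the advective term is $o(\Gamma)$ if $\delta^2/\Gamma\to0$. Passing to subsequences, it thus suffices to calculate the first for $\delta^2\lesssim\Gamma$ and the second for $\Gamma\lesssim\delta^2$.

{\it Diffusion.} We first check that $D_0$ is well defined. We have
\[
(\chi,L\psi)=\tfrac12\int BGG_1(\chi-\chi_1)(\psi-\psi_1)\,d\Xi,\qquad \int BG_1d^3p_1\lesssim(1+p)^{-1},
\]
and therefore $|L\psi|_+\lesssim|\psi|_-$. For odd $\chi$ and $\psi$,
\begin{equation}
(\chi,\psi)=\tfrac12\int GG_1(\chi-\chi_1)(\psi-\psi_1)\,d\Xi\le2^{-1/2}\|\chi-\chi_1\|\,(\psi,L\psi)^{1/2}.
\label{coerc}
\end{equation}
The choice $\chi=\psi/(1+p)$ gives $|\psi|_-^2\lesssim(\psi,L\psi)$. By the Lax-Milgram theorem, $L\psi_0=p_z$ has a unique odd solution with $|\psi_0|_-<\infty$. We can thus find odd, smooth, compactly supported functions $\psi$ with $|p_z-L\psi|_+$ and $|(p_z,\psi)-D_0|$ as small as we like.

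Now let $\Lambda$ be fixed (constants in this step may depend on it) and $\delta^2\lesssim\Gamma$. Then $\ell=\ln(1/\varepsilon)$, $X\lesssim\delta^2\Gamma$ and $\Gamma=\varepsilon D_0|U|/\mathcal N$. Fix one such $\psi$, and a smooth function $0\le\theta\le1$ of $V/\ell$ supported in $\eta\le V/\ell\le1-\eta$, with $\eta>0$. On this support $\varepsilon^{1-\eta}\lesssim n\lesssim\varepsilon^\eta$. The gas is therefore classical there, with $w_s=nG\,[1+o(1)]$ and $\varrho=1+o(1)$.

We multiply the difference of the two equations (\ref{boltz}) by $\Phi=\varepsilon\theta\psi/n$ and integrate. Since $\mathcal TM_s=s\delta p_zw_s$, we obtain
\begin{equation}
2\delta\varepsilon t\,(p_z,\psi)\!\int\!\theta\,dr\;[1+o(1)]+Y=-\int_0^t\!dt\int dr\,\frac\theta n\int\Theta\,(F-F')\,d\Xi,\qquad\Theta=B\,(\psi-\psi_1).
\label{tested}
\end{equation}
Here $Y$ collects the integrals of $\tilde f_\uparrow-\tilde f_\downarrow$ against $\Phi$ (at time $t$) and against $-\mathcal T\Phi$. Both functions are $O(\varepsilon\sqrt\ell/n)$, so Eq.~(\ref{mom}) gives
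\[
|Y|\lesssim\sqrt\ell\,\big(\varepsilon^{\eta/2}\sqrt{\Gamma X}+\varepsilon^\eta X\big)=o(\delta\Gamma).
\]

As $\psi$ is Lipschitz and $B\le2/g$, both $\Theta$ and $\Theta^2/B$ are bounded, even at unitarity. At irregular points Eqs.~(\ref{D}) and (\ref{rate}) give
\[
\frac1n\Big|\int\Theta\,(F-F')\,d\Xi\Big|\lesssim\frac{\sqrt{\mathcal Dh}}n\lesssim\varepsilon^{\eta-1/2}R .
\]
These points contribute $O(\varepsilon^{\eta-1/2}\delta^2\Gamma)$, which is $o(\delta\Gamma)$ because $\delta\lesssim\varepsilon^{1/2}\ell^{3/4}$.

At regular points we apply Eq.~(\ref{rep}) to $\varrho\Theta$ and Eq.~(\ref{cs}) to $(1-\varrho)\Theta$. The function $\chi_\Theta/n$ is odd, uniformly Lipschitz, and tends uniformly to $L\psi$. Applying Eq.~(\ref{jbound}) to $p_z-\chi_\Theta/n$, we find
\[
\frac1n\int\Theta\,(F-F')\,d\Xi=j[p_z]+O\big([\,|p_z-L\psi|_++o(1)]\sqrt{\mathcal D}\,\big)+O(K^4R).
\]

For any function $0\le\theta'\le1$ we have $\iint_U\theta'\sqrt{\mathcal D}\lesssim(\int_U\theta'dr/|U|)^{1/2}\,\delta\Gamma$. We use this with $\theta'=\theta$ for the error just found. We use it with $\theta'=1-\theta$, together with Eq.~(\ref{jbound}), for the part of the core not covered by $\theta$. Equation (\ref{tested}) becomes
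\[
\int_0^t\!dt\int_Uj[p_z]\,dr=-2\delta\varepsilon t\,(p_z,\psi)\!\int\!\theta\,dr+\delta\Gamma\Big[O\big(|p_z-L\psi|_+\big)+O\Big(\sqrt{1-{\textstyle\int}\theta\,dr/|U|}\Big)+o(1)\Big],
\]
where the constants in the two $O$ terms are independent of $\psi$ and $\theta$. Letting $\psi\to\psi_0$ and $\theta\to1$ after $\delta,\varepsilon\to0$, we obtain $-2\delta\mathcal N\Gamma t+o(\delta\Gamma)$. This is the term $-\Gamma t$ of Eq.~(\ref{main}).

{\it Advection.} Let $\Gamma\lesssim\delta^2$, so that $X\lesssim\delta^4$. By Eq.~(\ref{split}), the part of $\tilde f_s/\delta^2$ with $f_s>2M_s$ has $L^1$ norm $O(\delta^2)$. The rest, divided by $\sqrt{M_s}$, is bounded in $L^2$. Along a subsequence there are therefore functions $\varphi_s$, square integrable with weight $w$, such that
\begin{equation}
\delta^{-2}\int dt\int_{E\le K^2}\chi\,\tilde f_s\,d^3p\,dr\ \longrightarrow\ \int dt\int\chi\,w\,\varphi_s\,d^3p\,dr .
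\label{weak}
\end{equation}
This holds for all $\chi(t,\mathbf r,\mathbf p)$ that are bounded by a fixed power of $1+E$ and converge pointwise. If $|\chi|\lesssim1+E$, the restriction $E\le K^2$ can be dropped by Eq.~(\ref{tailE}).

The limit is a local equilibrium. To see this, take $\Theta$ bounded, compactly supported in all variables including $\mathbf r$, and zero near $g=0$. Equations (\ref{lin}) and (\ref{cs}) at regular points, and Eq.~(\ref{mom}) at the others, bound the space-time integral of $\int\Theta F_M\Delta\phi\,d\Xi$ by $O(\sqrt{\varepsilon X}+K^4\delta^4)=o(\delta^2)$. Hence $\Delta\varphi=0$. Exchanging $\mathbf p$ and $\mathbf p_1$ shows that $\varphi_\uparrow-\varphi_\downarrow$ is independent of momentum. Every collision invariant is a linear combination of $1$, $\mathbf p$ and $p^2$ \cite{CIP}, so
\[
\varphi\equiv\tfrac12(\varphi_\uparrow+\varphi_\downarrow)=\alpha+\mathbf u\cdot\mathbf p+\beta E ,
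\]
with coefficients depending on $\mathbf r$ and $t$.

The number and momentum balances pass to the limit by Eq.~(\ref{weak}). In the momentum balance, the initial state supplies the force density $-\delta\mathbf e_z\int(M_\uparrow-M_\downarrow)d^3p=-2\delta^2n\,\mathbf q+o(\delta^2)$.

The energy flux is cubic in $\mathbf p$ and is not controlled by $H$. We therefore use the entropy balance in its place, as is done for viscous fluids in Ref.~\cite{FN}. Its source integrates to at most $X=o(\delta^2)$. For $E\le K^2$ we write
\[
S(f_s)-S(M_s)=(E-\mu-s\delta z+\delta^2/2)\tilde f_s-\mathfrak h_s ,
\]
where the last term contributes $O(KX)$ to the density and to the flux. For $E>K^2$ we use $S(f)\le xf+e^{-x}$ with $x=3\sqrt E$. By Eq.~(\ref{tailE}), this region contributes $o(\delta^2)$ to both. The limit of the entropy balance is thus the conservation law for $E-\mu$.

Let $\hat n$ and $\hat P$ be the density and pressure carried by $w\varphi$. We have shown that, in the weak sense and with zero initial data,
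\begin{equation}
\partial_t\hat n=-\nabla\cdot(n\mathbf u),\qquad n\,\partial_t\mathbf u=-\nabla\hat P-\hat n\nabla V-n\mathbf q,\qquad \partial_t\hat P=n\,\mathbf u\cdot\nabla V-\tfrac53P\,\nabla\cdot\mathbf u .
\label{euler}
\end{equation}
The generator of this system is $-\mathcal T$ projected on the collision invariants. It is a skew-symmetric first order operator with smooth coefficients, and its propagation speed $\sqrt{5P/3n}$ is bounded. Such an operator on $\mathbb R^3$, multiplied by $i$, is essentially self-adjoint on smooth compactly supported functions, as are all its powers \cite{Chernoff}. The square integrable weak solution is therefore unique.

Eliminating $\hat n$ and $\hat P$ gives $\ddot{\bm\xi}+\mathcal A\bm\xi=-\mathbf q$ for the displacement $\bm\xi=\int_0^t\mathbf u\,dt$. Hence $\bm\xi=-\mathcal A^{-1}[1-\cos(\sqrt{\mathcal A}\,t)]\,\mathbf q$. Since $\int p_z^2(1-2M)w\,d^3p=n'$, Eq.~(\ref{weak}) yields
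\[
\int_0^t\!dt\int_UJ_a\,dr=2\delta^3\mathcal N\langle\mathbf q,\bm\xi\rangle+o(\delta^3)=-2\delta^3\mathcal NW(t)+o(\delta^3).
\]
The convergence is uniform in $t$, because Eq.~(\ref{weak}) allows the upper time limit to vary along the sequence.

In the same way, $\mathcal N\dot b=2\sum_s\int zp_z\tilde f_s\,d^3p\,dr$ gives $b(t)-b(0)=4\delta^2\langle z\mathbf e_z,\bm\xi\rangle+o(\delta^2)$, with $b(0)\to2\langle z^2\rangle$. In the remaining case $\delta^2/\Gamma\to0$, Young's inequality gives $|\dot b|\lesssim\sqrt X=o(\Gamma)$. This completes the proof of Eq.~(\ref{main}).

{\it Elongated trap.} We rescale the transverse coordinates by $\Lambda$. Then $M_s$ and the measure $dr$ no longer depend on $\Lambda$, and $\mathcal T=\Lambda\mathcal T_\perp+\mathcal T_z$ with $\mathcal T_\perp=\mathbf p_\perp\cdot\nabla_{r_\perp}-\mathbf r_\perp\cdot\nabla_{p_\perp}$. Equations (\ref{X}), (\ref{reduced}) and (\ref{weak}), and the local equilibrium of the limit, did not involve $\Lambda$. By Eq.~(\ref{three}), the diffusive term in Eq.~(\ref{reduced}) is $O(\delta\sqrt\Gamma)+o(\delta^2)$.

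We test the sum of the two equations (\ref{boltz}) with a smooth compactly supported function. By Eqs.~(\ref{D}) and (\ref{rate}) the collision term is $O(\sqrt{X/\varepsilon})$. All other terms, except the one containing $\Lambda\mathcal T_\perp$, are $O(\delta^2)$. Dividing by $\Lambda\delta^2$ and using $\Lambda^2\varepsilon\to\infty$ gives $\mathcal T_\perp\varphi=0$. Comparing powers of $\mathbf p$ then shows that $\alpha$, $\beta$ and $u_z$ depend only on $z$ and $t$.

We now integrate the three balance laws over the cross section before taking the limit. The perturbed energy density is $\frac52\hat P+\frac12z^2\hat n$, where $\hat P$ and $\hat n$ are now the integrated quantities, and its flux is $(\frac72\bar P+\frac12z^2\bar n)u_z$. We obtain the one-dimensional form of Eq.~(\ref{euler}), with $\frac75$ in place of $\frac53$. It leads to $\ddot\xi+\bar{\mathcal A}\xi=\partial_z\ln\bar n$ and proves Eq.~(\ref{main1d}). The same locking of the transverse profile by viscosity and heat conduction was found within hydrodynamics in Refs.~\cite{Bertaina,Hou}.

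We turn to the consequences, beginning with the coupling between the modes. The linear fields $\bm\xi=\lambda_\perp\mathbf r_\perp+\lambda_zz\mathbf e_z$ form an invariant subspace of $\mathcal A$, on which it acts as
\[
(\lambda_\perp,\lambda_z)\mapsto\big(\Lambda^2(10\lambda_\perp+2\lambda_z)/3,\ (4\lambda_\perp+8\lambda_z)/3\big).
\]
Its eigenvalues give the known breathing frequencies \cite{GWS},
\[
\omega_\pm^2=\tfrac13\Big(5\Lambda^2+4\pm\sqrt{25\Lambda^4-32\Lambda^2+16}\Big).
\]
An integration by parts gives $\langle\mathbf q,z\mathbf e_z\rangle=1$ and $\langle\mathbf q,\mathbf r_\perp\rangle=0$. The projection of $\mathbf q$ on this subspace is therefore $z\mathbf e_z/\langle z^2\rangle$, and
\begin{equation}
W_b(t)=\frac1{\langle z^2\rangle}\sum_\pm c_\pm\frac{1-\cos\omega_\pm t}{\omega_\pm^2},\qquad c_+=1-c_-=\frac{8/3-\omega_-^2}{\omega_+^2-\omega_-^2}.
\label{Wb}
\end{equation}
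For $\Lambda\to\infty$ we have $c_+\to0$ and $\omega_-\to\sqrt{12/5}$.

The remaining modes add to $W=W_b+W_\perp$ a term with positive spectral weight, so that
\begin{equation}
|\dot W_\perp(t)|\le\frac{\nu\,t}{\langle z^2\rangle},\qquad \nu=\langle z^2\rangle\langle\mathbf q,\mathbf q\rangle-1\ge0 .
\label{nu}
\end{equation}
The breathing modes thus appear in $b(t)$ with the same frequency and phase as in $d(t)$, and with exactly twice the relative amplitude. This proves, to leading order in $\delta$, the relation inferred from fits in Ref.~\cite{GCL}. However, they carry only the fraction $1/(1+\nu)$ of the coupling, and $\nu$ vanishes only for a Gaussian cloud.

To bound $\nu$, let $\lambda=n'/n$. It lies between $\lambda_0=1/(1+e^\mu)$ and $1$. Denoting by an overline the average with weight $z^2n$, we have $1+\nu=\overline{\lambda^2}/\overline\lambda^{\,2}$. The inequality $\overline{\lambda^2}\le(1+\lambda_0)\overline\lambda-\lambda_0$ then gives
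\begin{equation}
\nu\le\frac{(1-\lambda_0)^2}{4\lambda_0}=\frac{e^{2\mu}}{4(1+e^\mu)} .
\label{nubound}
\end{equation}

The transition between the intermediate and bounce regimes follows from the competition between the two terms in Eq.~(\ref{main}). We consider the first breathing period, $t_*=2\pi/\omega_-$, and put $\kappa=\max_{t\le t_*}[-\dot W(t)]$. If $\kappa>0$, the transition lies at
\begin{equation}
\delta^2=\Gamma/\kappa ,
\label{threshold}
\end{equation}
in the following sense. If $\kappa\delta^2/\Gamma$ stays above a constant larger than one, there are fixed times $t_1<t_2$ with $0<d(t_1)<d(t_2)\le d(0)$. The motion is then reversed without the clouds crossing, which is the definition of a bounce in Ref.~\cite{GCL}. If $\kappa\delta^2/\Gamma$ stays below a constant smaller than one, then $d(t_2)<d(t_1)$ for every fixed pair $t_1<t_2\le t_*$, once $\delta$ and $\varepsilon$ are small enough. Any reversal that remains has vanishing duration and height $o(\Gamma)\,d(0)$.

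The condition $\kappa>0$ holds whenever $\Lambda\ge2$ and $\mu\le0$, that is for $T\ge0.57\,\tilde T_F$. Indeed, $\omega_-^2\ge2$ gives $c_+\le1/\sqrt{288}$, and Eq.~(\ref{nubound}) gives $\nu\le1/8$. At $t=3\pi/2\omega_-$, Eqs.~(\ref{Wb}) and (\ref{nu}) then yield
\[
-\omega_-\langle z^2\rangle\dot W\ge1-2c_+-3\pi\nu/2>0.29 .
\]
In this range the clouds therefore bounce for every sufficiently small $d_0>0$, provided that the collision rate is high enough.

For a nondegenerate cigar shaped cloud (taking $T/\tilde T_F$ and $\Lambda$ large after $\delta,\varepsilon\to0$), $\nu\to0$, $\langle z^2\rangle\to1$ and $\kappa\to\sqrt{5/12}$. As $\omega_z\tau_{\rm dip}$ is proportional to $\varepsilon$, Eqs.~(\ref{Gamma}) and (\ref{threshold}) become
\begin{equation}
\Big(\frac{d_0}{\sigma_z}\Big)^2\simeq\sqrt{\frac{128}{15\pi}}\;c\;\omega_z\tau_{\rm dip}\,\ln^{3/2}\frac1{\omega_z\tau_{\rm dip}} .
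\label{boundary}
\end{equation}
This boundary depends on $d_0$, as found in Ref.~\cite{GCL}, because diffusion changes $d(t)$ at first order in $d_0$ and advection only at third order.

The number $c$ depends only weakly on the scattering length. The Cauchy-Schwarz inequality gives $1=(p_z,L\psi_0)^2\le c$. Equation (\ref{coerc}) with $\chi=p_z$ and $\psi=\psi_0$ gives $c\le[g^2B]\,[g^2/B]/[g^2]^2$, where square brackets denote the average with $GG_1$. This bound is the mean of $\cosh[\ln B(g)-\ln B(g')]$ over two independent values $g,g'$ drawn with an additional weight $g^2$. Since $|d\ln B/d\ln g|\le1$, it is largest for $B\propto1/g$. With $[g]=4/\sqrt\pi$, $[g^2]=6$ and $[g^3]=32/\sqrt\pi$ we obtain
\[
1\le c\le32/9\pi\approx1.13 .
\]

At low temperature the behavior is different, because the force $-\mathbf q$ is no longer uniform across the cloud and drives convection. Consider the field
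\[
\xi_z=z\,(2-\Lambda^2\rho^2\lambda),\qquad \xi_\rho=-\rho\,(1-z^2\lambda).
\]
It satisfies $\nabla\cdot(n\bm\xi)=0$ and $\bm\xi\cdot\nabla V=2z^2-\Lambda^2\rho^2$. Equation (\ref{A}) gives
\[
\langle\bm\xi,\mathcal A\bm\xi\rangle=\frac1{\mathcal N}\int n'\,(2z^2-\Lambda^2\rho^2)^2\Big(\frac{5Pn'}{3n^2}-1\Big)dr .
\]
The last factor is bounded and vanishes as $\mu-V\to\infty$. Hence $\langle\bm\xi,\mathcal A\bm\xi\rangle/\langle\bm\xi,\bm\xi\rangle\to0$ as $T/\tilde T_F\to0$.

The scalar products below tend to their Thomas-Fermi values. Indeed, the most singular factor in them, $n'^2/n$, is $O((\mu-V)^{-1/2})$ inside the cloud and decays exponentially outside. In coordinates where the cloud is the unit ball, $n\propto x^{3/2}$ and $\lambda$ is replaced by $3/x$, with $x=1-\rho^2-z^2$. All averages follow from
\[
\langle x^kz^{2i}\rho^{2j}\rangle=\frac{(1/2)_i\;j!\;(5/2)_k}{(4)_{i+j+k}},
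\]
where $(\cdot)_k$ is the Pochhammer symbol. In units of the axial radius we find
\[
\langle z^2\rangle=\tfrac18,\qquad\langle\mathbf q,\mathbf q\rangle=18,\qquad\langle\mathbf q,\bm\xi\rangle=-4,\qquad\langle\bm\xi,\bm\xi\rangle=\tfrac52+2\Lambda^{-2}.
\]
The breathing modes thus carry only $4/9$ of the coupling. Moreover, the spectral weight of $\bm\xi$ concentrates at zero frequency. So a fraction of at least
\[
\frac{\langle\mathbf q,\bm\xi\rangle^2}{\langle\mathbf q,\mathbf q\rangle\langle\bm\xi,\bm\xi\rangle}=\frac{16}{45+36\Lambda^{-2}}\ge\frac{16}{81}
\]
of the weight of $\mathbf q$ moves below any given positive frequency.

Now $\dot W/t$ is $\langle\mathbf q,\mathbf q\rangle$ times the spectral average of $\sin(\omega t)/\omega t$, which is never below $-0.22$. Since $16-0.22\times65>0$, we have $\dot W>0$ on $(0,t_*]$ for all sufficiently small $T/\tilde T_F$. At fixed aspect ratio a strongly degenerate gas therefore has no bounce in the limit (\ref{main}), whatever the ratio $\delta^2/\Gamma$. This does not contradict the low temperature bounces of Refs.~\cite{Sommer,GCL}, since it requires both small separations and $\Lambda^2\varepsilon\to0$.

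In the opposite case $\Lambda^2\varepsilon\to\infty$ the convective flows are absent from Eq.~(\ref{main1d}), and the bounce is restored. The field $\xi=z$ is an eigenfunction of $\bar{\mathcal A}$ with eigenvalue $\bar\omega^2=12/5$. It is the lowest odd one, because for $\xi=z\chi(z)$ an integration by parts gives
\[
\int\bar n\,\xi\,(\bar{\mathcal A}-\bar\omega^2)\xi\,dz=\tfrac75\int\bar Pz^2(\partial_z\chi)^2dz\ge0 .
\]
Let $\bar\nu$ be defined as in Eq.~(\ref{nu}) with $\bar n$ in place of $n$. At $t=3\pi/2\bar\omega$ we then have $-\bar\omega\langle z^2\rangle\,d\bar W/dt\ge1-\bar\nu$.

To bound $\bar\nu$, let $\mathcal F_k(x)=-{\rm Li}_k(-e^x)$, so that $\bar n\propto\mathcal F_{5/2}(\mu-z^2/2)$. The Cauchy-Schwarz inequality applied to
\[
k!\,\mathcal F_k(x)=\int_0^\infty\frac{u^k\,du}{4\cosh^2[(u-x)/2]}
\]
gives $\mathcal F_{3/2}^2\le\frac53\mathcal F_{1/2}\mathcal F_{5/2}$. After integration over $z$, this gives $1+\bar\nu\le\frac53\mathcal F_2\mathcal F_4/\mathcal F_3^2$, evaluated at $\mu$. The function $\mathcal F_4$ is a marginal of a log-concave function and hence log-concave \cite{Prekopa}, which means $\mathcal F_2\mathcal F_4\le\mathcal F_3^2$. Thus $\bar\nu\le2/3$ at all temperatures, and $\bar W$ decreases near $t=3\pi/2\bar\omega$. By Eq.~(\ref{main1d}), the clouds bounce as soon as $\delta^2$ exceeds a sufficiently large multiple of $\Gamma$.

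In conclusion, we have derived the bounce of two polarized Fermi clouds from the nonlinear Boltzmann equation and obtained its threshold, Eq.~(\ref{threshold}), with the exact leading coefficient at fixed aspect ratio. The coupling to the breathing mode proposed in Ref.~\cite{GCL} is the complete mechanism in a nondegenerate gas. In a degenerate gas it competes with convection, and the outcome at low temperature depends on $\Lambda^2\varepsilon$. These results are asymptotic. We have not determined the rate of convergence, which we expect to be only logarithmic for $\Gamma$, and in the very elongated limit our condition for a bounce is only sufficient. It would be interesting to extend the analysis to separations comparable to the cloud size, where the identity (\ref{identity}) still holds, to the damping of the bounces at long times, and to the boundary of the transmission regime.

\begin{thebibliography}{99}
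\bibitem{Sommer} A.~Sommer, M.~Ku, G.~Roati, and M.~W.~Zwierlein, Nature {\bf 472}, 201 (2011).
\bibitem{BruunPethick} G.~M.~Bruun and C.~J.~Pethick, Phys. Rev. Lett. {\bf 107}, 255302 (2011).
\bibitem{Heiselberg} H.~Heiselberg, Phys. Rev. Lett. {\bf 108}, 245303 (2012).
\bibitem{Drag} O.~Goulko, F.~Chevy, and C.~Lobo, Phys. Rev. Lett. {\bf 111}, 190402 (2013), arXiv:1307.6395.
\bibitem{Schaefer} T.~Sch\"afer, arXiv:1608.05083.
\bibitem{GCL} O.~Goulko, F.~Chevy, and C.~Lobo, Phys. Rev. A {\bf 84}, 051605 (2011), arXiv:1106.5773.
\bibitem{Taylor} E.~Taylor, S.~Zhang, W.~Schneider, and M.~Randeria, Phys. Rev. A {\bf 84}, 063622 (2011).
\bibitem{BGL} C.~Bardos, F.~Golse, and C.~D.~Levermore, Arch. Ration. Mech. Anal. {\bf 153}, 177 (2000).
\bibitem{JLM} N.~Jiang, C.~D.~Levermore, and N.~Masmoudi, arXiv:0903.5086.
\bibitem{Sampaio} P.~Sampaio, arXiv:2609.30231.
\bibitem{GWS} A.~Griffin, W.-C.~Wu, and S.~Stringari, Phys. Rev. Lett. {\bf 78}, 1838 (1997).
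\bibitem{BruunClark} G.~M.~Bruun and C.~W.~Clark, Phys. Rev. Lett. {\bf 83}, 5415 (1999).
\bibitem{CIP} C.~Cercignani, R.~Illner, and M.~Pulvirenti, {\it The Mathematical Theory of Dilute Gases} (Springer, New York, 1994), Chap.~3.
\bibitem{FN} E.~Feireisl and A.~Novotn\'y, {\it Singular Limits in Thermodynamics of Viscous Fluids} (Birkh\"auser, Basel, 2009).
\bibitem{Chernoff} P.~R.~Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).
\bibitem{Bertaina} G.~Bertaina, L.~Pitaevskii, and S.~Stringari, Phys. Rev. Lett. {\bf 105}, 150402 (2010).
\bibitem{Hou} Y.-H.~Hou, L.~P.~Pitaevskii, and S.~Stringari, Phys. Rev. A {\bf 88}, 043630 (2013), arXiv:1301.4419.
\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\end{thebibliography}

\end{document}
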